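\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ua}{u^{\alpha}}
\newcommand{\pa}{p^{\alpha}}
\newcommand{\wa}{w^{\alpha}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Suitability of the Voigt limit: a short proof]{A short proof that the
Voigt approximation yields suitable weak solutions of the 3D Navier--Stokes
equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q30, Secondary: 35A35, 76D05.}
\keywords{Navier--Stokes equations, suitable weak solution,
Navier--Stokes--Voigt model, Stokes pressure}

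\begin{abstract}
  We give a short proof of the theorem of Berselli and Spirito that limits of
  Navier--Stokes--Voigt solutions with Dirichlet boundary conditions satisfy
  the local energy inequality, including their convergence statement for the
  pressure. We recover the pressure from the stationary Stokes problem, which
  removes the viscous term and the Voigt term exactly. Apart from the energy
  identity, the velocity then needs only one estimate, and this is read off
  from the equation mode by mode. The proof needs less of the initial data,
  and it also covers Navier boundary conditions.
\end{abstract}

\maketitle

\section{Introduction}
We give a short proof of a theorem of Berselli and Spirito~\cite{BS}: in a
bounded domain, the weak solutions of the Navier--Stokes equations (NSE) that
arise as limits of the Navier--Stokes--Voigt model (NSV) satisfy the local
energy inequality.

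Let $\Omega\subset\R^3$ be a smooth bounded domain with boundary $\Gamma$, let
$0<T<\infty$, and put $Q=(0,T)\times\Omega$. The NSE are
\begin{equation}
  \label{eq:nse}
  u_t-\Delta u+(u\cdot\nabla)u+\nabla p=0,\quad \dive u=0\quad\text{in }Q,
  \qquad u(0)=u_0.
\end{equation}
We impose on $(0,T)\times\Gamma$ either the Dirichlet condition
\begin{equation}
  \label{eq:dir}
  u=0,
\end{equation}
or, with $n$ the outer normal, the Navier conditions
\begin{equation}
  \label{eq:nav}
  u\cdot n=0,\qquad \curl u\times n=0.
\end{equation}

The partial regularity theory of Scheffer~\cite{Sch} and of Caffarelli, Kohn,
and Nirenberg~\cite{CKN} applies to \emph{suitable} weak solutions. Their
defining property is the local energy inequality: for all
$0\le\phi\in C_c^\infty(Q)$,
\begin{equation}
  \label{eq:lei}
  \int_Q|\nabla u|^2\phi\le
  \int_Q\frac{|u|^2}{2}\,(\phi_t+\Delta\phi+u\cdot\nabla\phi)
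  +\langle p,u\cdot\nabla\phi\rangle .
\end{equation}
Since~\eqref{eq:lei} is not part of the definition of a Leray--Hopf solution,
it has to be checked for each approximation scheme. The scheme considered here
is Oskolkov's NSV system~\cite{Osk}, used as a turbulence model
in~\cite{CLT}. For $0<\alpha\le1$ it reads
\begin{equation}
  \label{eq:nsv}
  \begin{gathered}
    \ua_t-\alpha^2\Delta\ua_t-\Delta\ua+(\ua\cdot\nabla)\ua+\nabla\pa=0,
    \quad \dive\ua=0\quad\text{in }Q,\\
    \ua(0)=\ua_0,
  \end{gathered}
\end{equation}
with the same boundary conditions as the NSE. All pressures are normalized to
have zero mean in $\Omega$. We let $\alpha\to0^+$ along a sequence and assume
that
\begin{equation}
  \label{eq:data}
  \ua_0\to u_0\quad\text{and}\quad\alpha\nabla\ua_0\to0
  \qquad\text{in }L^2(\Omega).
\end{equation}
The main theorem is the following.

\begin{theorem}
  \label{thm:main}
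  Let $\ua_0\in H^1_{0,\sigma}(\Omega)$ satisfy~\eqref{eq:data}, and let
  $(\ua,\pa)$ be the weak solution of~\eqref{eq:nsv} with the Dirichlet
  condition~\eqref{eq:dir}. There are a subsequence and a pair $(u,p)$ such
  that
  \begin{enumerate}
  \item[1)] $\ua\to u$ strongly in $L^2(Q)$;
  \item[2)] $\nabla\ua\rightharpoonup\nabla u$ weakly in $L^2(Q)$;
  \item[3)] $\pa\rightharpoonup p$ weakly in $H^{-r}(0,T;H^{3/10}(\Omega))$
    for every $r>\frac25$;
  \item[4)] $(u,p)$ is a Leray--Hopf weak solution
    of~\eqref{eq:nse}--\eqref{eq:dir} and satisfies~\eqref{eq:lei}.
  \end{enumerate}
\end{theorem}

\begin{remark}
  This contains \cite[Theorem~1.1]{BS}, where the data are required to lie in
  $H^2(\Omega)$ and to converge in $H^1_{0,\sigma}(\Omega)$. For such data $p$
  also belongs to $L^{5/3}(Q)$; see Corollary~\ref{cor:suitable}.
\end{remark}

The companion result of~\cite{BS} for slip conditions follows with little
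extra work. We do not discuss the periodic Fourier--Galerkin result of that
paper.

\begin{theorem}
  \label{thm:navier}
  Let $\ua_0\in L^2_\sigma(\Omega)\cap H^1(\Omega)$ satisfy~\eqref{eq:data},
  and let $(\ua,\pa)$ be the weak solution of~\eqref{eq:nsv} with the Navier
  conditions~\eqref{eq:nav}. Along a subsequence, statements 1) and 2) hold and
  $\pa\rightharpoonup p$ weakly in $L^{5/3}(Q)$. The limit $(u,p)$ is a
  suitable weak solution of~\eqref{eq:nse}, \eqref{eq:nav}.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in~\cite{BS}, which adapts Guermond's method for finite elements~\cite{Gue}.
There the equation is extended to all times and Fourier transformed. Two
different multipliers give fractional estimates for $\ua$ and $\Delta\ua$,
after which $\alpha^2\Delta\ua_t$ and $\pa$ are bounded by comparison. A
second, weighted energy estimate controls the Voigt term in the local energy
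balance. We replace these steps by two observations.

First, $\ua+\alpha^2\ua_t$ is solenoidal and vanishes on $\Gamma$. At each
time, \eqref{eq:nsv} is therefore a \emph{stationary} Stokes problem for this
field. If $\Pi$ maps a force to its stationary Stokes pressure, then
\[
  \pa=-\Pi\big((\ua\cdot\nabla)\ua\big)-\partial_t\Pi\ua .
\]
The formula involves neither the viscous term nor the Voigt term, so neither
has to be estimated in order to bound the pressure. Second, if $A$ is the Stokes
operator, the equation itself bounds $A^{-3/4}(I+\alpha^2A)\ua_t$ in
$L^2(Q)$. This one bound gives both the compactness in time that the pressure
requires and the vanishing of the Voigt term.

The tools are not new. The representation of the pressure through the
stationary Stokes problem is taken from Wolf~\cite{Wolf}, and a related
decomposition is used for Voigt-type fluids with fixed $\alpha$ in~\cite{KOM}.
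A bound on $\ua_t$ uniform in $\alpha$, obtained by rewriting the equation,
appears in Coti Zelati and Gal~\cite[Section~6]{CZG}.
Lemma~\ref{lem:stokes} is known (see~\cite{GS} for its second part), and
Lemma~\ref{lem:compact} is of Aubin--Lions type; we prove both. The exponents,
the duality argument for the pressure term, and the integration by parts in the
Voigt term follow~\cite{Gue,BS}. Our contribution is the shorter route to the
estimates.

\medskip
\textbf{Plan of the paper.} Section~\ref{sec:pre} collects the notation and
the linear facts. Section~\ref{sec:est} contains the estimates and the
convergence of velocity and pressure. In Section~\ref{sec:lei} we pass to the
limit in the local energy balance.

\section{Notation and preliminaries}
\label{sec:pre}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\|\cdot\|$ and
$(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$. As usual,
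$H=L^2_\sigma(\Omega)$ consists of the solenoidal $L^2$ fields tangent to
$\Gamma$, $V=H^1_{0,\sigma}(\Omega)=H\cap H^1_0(\Omega)$, and $P$ is the
orthogonal projection onto $H$. We put
\[
  f(u)=-(u\cdot\nabla)u .
\]
Constants $c$ do not depend on $\alpha$.

\subsection{Fractional Sobolev spaces}
We use the following textbook facts; see~\cite[Chapter~1]{LM}. The spaces
$H^s=H^s(\Omega)$, $0\le s\le2$, form an interpolation scale. For
$0\le s\le1$, the space $H^{-s}=[L^2,H^{-1}]_s$ is the dual of
$[L^2,H^1_0]_s\subset H^s$. This inclusion is an equality for $s<\frac12$, so
\begin{equation}
  \label{eq:dual}
  H^{-s}=(H^s)'\qquad\text{for }0\le s<\tfrac12 .
\end{equation}

For a Hilbert space $X$ and $\gamma\in\R$, the space $H^\gamma(0,T;X)$ consists
of the restrictions to $(0,T)$ of elements of $H^\gamma(\R;X)$. Thus
$\partial_t$ is bounded from $H^{1-r}(0,T;X)$ to $H^{-r}(0,T;X)$. For
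$0\le r<\frac12$, the latter space is the dual of $H^r(0,T;X')$. By duality,
the one-dimensional Sobolev embedding $H^{2/5}\subset L^{10}$ gives
\begin{equation}
  \label{eq:emb}
  L^{10/9}(0,T;X)\subset H^{-2/5}(0,T;X).
\end{equation}

\subsection{The Stokes operator and the Stokes pressure}
For $g\in H^{-1}$ there are a unique $z\in V$ and a unique $q\in L^2$ of zero
mean such that $-\Delta z+\nabla q=g$. They satisfy
\begin{equation}
  \label{eq:cattabriga}
  \|z\|_{H^1}+\|q\|\le c\|g\|_{H^{-1}},\qquad
  \|z\|_{H^2}+\|q\|_{H^1}\le c\|g\|,
\end{equation}
the second estimate holding when $g\in L^2$. Moreover $P$ is bounded on $H^1$.
For these facts see~\cite[Chapter~I, \S\S1--2]{Tem}. We define $\Pi g=q$.

Let $A=-P\Delta$, with domain $V\cap H^2$. Let $(e_k)$ be an orthonormal basis
of $H$ made of eigenfunctions of $A$, with eigenvalues
$0<\lambda_k\uparrow\infty$, and write $v_k=(v,e_k)$. For $s\in\R$, let $V^s$
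be the completion of the span of the $e_k$ in the norm
\[
  \|v\|_{V^s}^2=\sum_k\lambda_k^s\,|v_k|^2 .
\]
Then $V^0=H$, $V^1=V$, and $V^2=V\cap H^2$. By interpolation,
$V^s\subset H^s$ for $0\le s\le2$.

\begin{lemma}
  \label{lem:stokes}
  \textup{(i)} For $0\le s\le1$, $\Pi$ is bounded from $H^{-s}$ to $H^{1-s}$.

  \textup{(ii)} For $0\le\chi<\frac12$ and $v\in H$, we have
  $\|v\|_{H^{-\chi}}\le c\|v\|_{V^{-\chi}}$.
\end{lemma}
\begin{proof}
  Part (i) follows by interpolating the two estimates
  in~\eqref{eq:cattabriga}. Interpolation also shows that $P$ is bounded on
  $H^\chi$ and that $\Delta$ is bounded from $V^{2-\chi}$ to $H^{-\chi}$. Write
  $v=Az$ with $z\in V^2$. By~\eqref{eq:dual}, for every $\varphi\in H^\chi$,
  \[
    |(v,\varphi)|=|(\Delta z,P\varphi)|
    \le c\|z\|_{V^{2-\chi}}\|\varphi\|_{H^\chi}
    =c\|v\|_{V^{-\chi}}\|\varphi\|_{H^\chi}.\qedhere
  \]
\end{proof}

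\subsection{Weak solutions of the NSE and of the NSV}
A Leray--Hopf weak solution of~\eqref{eq:nse}--\eqref{eq:dir} is a
distributional solution $(u,p)$ such that $u\in L^2(0,T;V)$, the map
$u:[0,T]\to H$ is weakly continuous with $u(0)=u_0$, and
\begin{equation}
  \label{eq:ei}
  \|u(t)\|^2+2\int_0^t\|\nabla u\|^2\,ds\le\|u_0\|^2,\qquad 0\le t\le T.
\end{equation}
It is suitable if, in addition, $p\in L^{5/3}(Q)$ and~\eqref{eq:lei} holds with
the last term an integral over $Q$. In Theorem~\ref{thm:main}, as
in~\cite{Gue,BS}, that term is the duality pairing between
$H^{-r}(0,T;H^{3/10})$ and $H^r(0,T;H^{-3/10})$, with $\frac25<r<\frac12$. The
proof shows that it is well defined.

The weak form of~\eqref{eq:nsv}, \eqref{eq:dir} is
\begin{equation}
  \label{eq:weak}
  (\ua_t,v)+\alpha^2(\nabla\ua_t,\nabla v)+(\nabla\ua,\nabla v)=(f(\ua),v)
  \qquad\forall\,v\in V.
\end{equation}
The map $f:V\to L^{3/2}\subset H^{-1}$ is locally Lipschitz. By the Riesz
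theorem, \eqref{eq:weak} is thus an ordinary differential equation in $V$ with
a locally Lipschitz right-hand side. The choice $v=\ua$ gives
\begin{equation}
  \label{eq:energy}
  \|\ua(t)\|^2+\alpha^2\|\nabla\ua(t)\|^2+2\int_0^t\|\nabla\ua\|^2\,ds
  =\|\ua_0\|^2+\alpha^2\|\nabla\ua_0\|^2,
\end{equation}
which excludes blow-up. Hence the weak solution exists, is unique, and belongs
to $C^1([0,T];V)$. The pressure $\pa(t)\in L^2$ is determined by the momentum
equation, which holds in $H^{-1}$ for each $t$.

\subsection{Slip boundary conditions}
\label{sec:slip}
For~\eqref{eq:nav} we replace $V$ by $V_N=H\cap H^1$. On $V_N$ the form
$(u,v)+(\curl u,\curl v)$ is equivalent to the $H^1$ scalar product. The
associated self-adjoint operator $B\ge I$ in $H$ has domain
$\{v\in H\cap H^2:\curl v\times n=0\text{ on }\Gamma\}$; see~\cite{ABDG,XX}. In
this setting $e_k$, $\lambda_k\ge1$, and $V^s$ are defined from $B$, and again
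$V^s\subset H^s$ for $0\le s\le2$. The weak formulations, as well
as~\eqref{eq:ei} and~\eqref{eq:energy}, are written with $V_N$ and $\curl$ in
place of $V$ and $\nabla$. As above, the NSV has a unique weak solution
$\ua\in C^1([0,T];V_N)$.

We shall also use that the Helmholtz projection $P$ is bounded on
$L^q(\Omega)$ for $1<q<\infty$, with adjoint the projection on
$L^{q'}(\Omega)$~\cite{FM}. This is needed only for Theorem~\ref{thm:navier}.

\section{A priori estimates independent of $\alpha$}
\label{sec:est}
By~\eqref{eq:data} and~\eqref{eq:energy}, for either boundary condition,
\begin{equation}
  \label{eq:bound}
  \ua\quad\text{is bounded in}\quad L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\end{equation}

\subsection{Dirichlet boundary conditions}
We begin with the estimate for the time derivative.

\begin{lemma}
  \label{lem:ut}
  We have
  $\displaystyle\int_0^T\big(\|\ua_t\|_{V^{-3/2}}^2+\alpha^3\|\ua_t\|^2\big)
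  \,dt\le c$.
\end{lemma}
\begin{proof}
  Taking $v=e_k$ in~\eqref{eq:weak} gives
  \begin{equation}
    \label{eq:mode}
    (1+\alpha^2\lambda_k)\,(\ua_k)'=(f(\ua),e_k)-\lambda_k\ua_k .
  \end{equation}
  Since $V^{3/2}\subset H^{3/2}\subset W^{1,3}$, for $v\in V^{3/2}$ we have
  \[
    |(f(\ua),v)|=|((\ua\cdot\nabla)v,\ua)|
    \le\|\ua\|\,\|\ua\|_6\|\nabla v\|_3\le c\|\ua\|_{H^1}\|v\|_{V^{3/2}} .
  \]
  Therefore
  \[
    \sum_k\lambda_k^{-3/2}(1+\alpha^2\lambda_k)^2\,|(\ua_k)'|^2
    \le c\|\ua\|_{H^1}^2+2\|\ua\|_{V^{1/2}}^2\le c\|\ua\|_{H^1}^2 .
  \]
  Integrate in time, and use that $(1+x)^2\ge\max\{1,x^{3/2}\}$ for
  $x=\alpha^2\lambda_k$.
\end{proof}

So $\ua$ is bounded in the Hilbert space
$W=L^2(0,T;V^1)\cap H^1(0,T;V^{-3/2})$. We fix a subsequence such that
$\ua\rightharpoonup u$ weakly in $W$.

\begin{lemma}
  \label{lem:compact}
  If $0\le\tau<1$ and $\sigma<1-\frac52\tau$, then $\ua\to u$ strongly in
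  $H^\tau(0,T;V^\sigma)$.
\end{lemma}
\begin{proof}
  Put $v=\ua-u$ and $\delta=1-\frac52\tau-\sigma>0$. For the scalar functions
  $v_k$ on $(0,T)$, the interpolation inequality and Young's inequality give
  \begin{align*}
    \lambda_k^{\sigma+\delta}\|v_k\|_{H^\tau}^2
    &\le c\big(\lambda_k\|v_k\|_{L^2}^2\big)^{1-\tau}
          \big(\lambda_k^{-3/2}\|v_k\|_{H^1}^2\big)^{\tau}\\
    &\le c\big(\lambda_k\|v_k\|_{L^2}^2+\lambda_k^{-3/2}\|v_k\|_{H^1}^2\big).
  \end{align*}
  The sum over $k$ of the last expression is at most $c\|v\|_W^2\le c$. Hence,
  for every $N$,
  \[
    \|v\|_{H^\tau(0,T;V^\sigma)}^2
    \le\sum_{k\le N}\lambda_k^\sigma\|v_k\|_{H^\tau}^2+c\lambda_N^{-\delta}.
  \]
  Each $v_k$ tends to zero weakly in $H^1(0,T)$, and so strongly in
  $H^\tau(0,T)$. Let $\alpha\to0$ and then $N\to\infty$.
\end{proof}

The case $\tau=\sigma=0$ gives $\ua\to u$ in $L^2(Q)$. The case $\sigma=-\chi$
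and Lemma~\ref{lem:stokes}(ii) give
\begin{equation}
  \label{eq:strong}
  \ua\to u\ \text{ in }H^\tau(0,T;H^{-\chi})\qquad
  \text{for }0\le\chi<\tfrac12,\quad 0\le\tau<\tfrac25(1+\chi).
\end{equation}
We turn to the pressure.

\begin{lemma}
  \label{lem:p}
  Let $p=\Pi f(u)-\partial_t\Pi u$. For every $r>\frac25$,
  $\pa\rightharpoonup p$ weakly in $H^{-r}(0,T;H^{3/10})$.
\end{lemma}
\begin{proof}
  It is enough to consider $\frac25<r<\frac12$. The field
  $\wa=\ua+\alpha^2\ua_t$ takes values in $V$, and~\eqref{eq:nsv} reads
  $-\Delta\wa+\nabla\pa=f(\ua)-\ua_t$. By the definition of $\Pi$,
  \begin{equation}
    \label{eq:p}
    \pa=\Pi f(\ua)-\partial_t\Pi\ua .
  \end{equation}

  Consider the first term. The embedding $H^{7/10}\subset L^{15/4}$ gives
  $L^{15/11}\subset H^{-7/10}$, so
  \[
    \|f(\ua)\|_{H^{-7/10}}\le c\|\ua\|_{30/7}\|\nabla\ua\|
    \le c\|\ua\|^{1/5}\|\nabla\ua\|^{9/5}.
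  \]
  Thus $f(\ua)$ is bounded in $L^{10/9}(0,T;H^{-7/10})$. It converges weakly
  there to $f(u)$, because $f(\ua)=-\dive(\ua\otimes\ua)$ and $\ua\to u$ in
  $L^2(Q)$. By Lemma~\ref{lem:stokes}(i) and~\eqref{eq:emb},
  $\Pi f(\ua)\rightharpoonup\Pi f(u)$ in $H^{-2/5}(0,T;H^{3/10})$.

  For the second term, note that $1-r<\frac35$. We can therefore choose
  $\chi\in(0,\frac12)$ with $1-r<\frac25(1+\chi)$. By~\eqref{eq:strong} and
  Lemma~\ref{lem:stokes}(i), $\Pi\ua\to\Pi u$ in $H^{1-r}(0,T;H^{1-\chi})$.
  Since $1-\chi>\frac3{10}$, it follows that
  $\partial_t\Pi\ua\to\partial_t\Pi u$ in $H^{-r}(0,T;H^{3/10})$.
\end{proof}

\subsection{Navier boundary conditions}
Here we use the notation of Section~\ref{sec:slip}.

\begin{lemma}
  \label{lem:navier}
  Under the conditions~\eqref{eq:nav}, Lemmas~\ref{lem:ut}
  and~\ref{lem:compact} remain true, and $\pa$ is bounded in $L^{5/3}(Q)$.
\end{lemma}
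\begin{proof}
  Equation~\eqref{eq:mode} holds with $\lambda_k-1$ in place of $\lambda_k$,
  and $1+\alpha^2(\lambda_k-1)\ge\frac12(1+\alpha^2\lambda_k)$. The integration
  by parts in the convective term needs only $\ua\cdot n=0$. So the two proofs
  apply unchanged.

  For $\varphi\in C_c^\infty(\Omega)$ we have $P\varphi\in V_N$ and
  $\curl P\varphi=\curl\varphi$. Testing the weak formulation with $P\varphi$
  shows that $\ua_t-\Delta(\ua+\alpha^2\ua_t)=Pf(\ua)$ in
  $\mathcal D'(\Omega)$. Hence $\nabla\pa=(I-P)f(\ua)$. By the
  Sobolev--Poincar\'e inequality,
  \[
    \|\pa\|_{5/3}\le c\|f(\ua)\|_{15/14}\le c\|\ua\|_{30/13}\|\nabla\ua\|
    \le c\|\ua\|^{4/5}\|\ua\|_{H^1}^{6/5}.
  \]
  The right-hand side is bounded in $L^{5/3}(0,T)$ by~\eqref{eq:bound}.
\end{proof}

\section{Local energy inequality and the proofs of
  Theorems~\ref{thm:main} and~\ref{thm:navier}}
\label{sec:lei}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
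  Statements 1), 2), and 3) were proved in Section~\ref{sec:est}. They allow
  us to pass to the limit in~\eqref{eq:nsv}, so $(u,p)$ solves the NSE in
  $\mathcal D'(Q)$. Weak convergence in $H^1(0,T;V^{-3/2})$
  and~\eqref{eq:energy} give $\ua(t)\rightharpoonup u(t)$ in $H$ for every
  $t\in[0,T]$. In particular $u(0)=u_0$, and~\eqref{eq:ei} follows
  from~\eqref{eq:energy} and~\eqref{eq:data} by lower semicontinuity. Being
  bounded in $H$ and continuous in $V^{-3/2}$, the function $u$ is weakly
  continuous in $H$. It remains to prove~\eqref{eq:lei}.

  Let $0\le\phi\in C_c^\infty(Q)$. Since $\ua\phi\in C^1([0,T];H^1_0)$, we may
  test~\eqref{eq:nsv} with it. We obtain
  \begin{equation}
    \label{eq:balance}
    \int_Q|\nabla\ua|^2\phi+R_\alpha
    =\int_Q\frac{|\ua|^2}{2}\,(\phi_t+\Delta\phi+\ua\cdot\nabla\phi)
    +\int_Q\pa\,\ua\cdot\nabla\phi,
  \end{equation}
  where, after integrating by parts,
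  \begin{align*}
    R_\alpha&=\alpha^2\int_Q\nabla\ua_t:\nabla(\ua\phi)\\
    &=-\alpha^2\int_Q\Big[\tfrac12|\nabla\ua|^2\phi_t
      +\ua_t\cdot\big((\nabla\phi\cdot\nabla)\ua+\ua\Delta\phi\big)\Big].
  \end{align*}
  By~\eqref{eq:bound} and Lemma~\ref{lem:ut},
  \[
    |R_\alpha|\le c\alpha^2\big(1+\|\ua_t\|_{L^2(Q)}\big)\le c\alpha^{1/2}.
  \]
  The first integral in~\eqref{eq:balance} is weakly lower semicontinuous.
  By~\eqref{eq:bound}, $\ua$ is bounded in $L^{10/3}(Q)$. Hence $\ua\to u$ in
  $L^3(Q)$, and the first integral on the right converges.

  For the pressure term, fix $r\in(\frac25,\frac12)$. Since
  $r<\frac25(1+\frac3{10})$, we may use~\eqref{eq:strong} with $\tau=r$ and
  $\chi=\frac3{10}$. Multiplication by the smooth function $\nabla\phi$ is
  bounded on $H^r(0,T;H^{-3/10})$, so
  \[
    \ua\cdot\nabla\phi\to u\cdot\nabla\phi
    \qquad\text{strongly in }H^r(0,T;H^{-3/10}).
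  \]
  By Lemma~\ref{lem:p}, $\pa\rightharpoonup p$ weakly in the dual of this
  space. The last integral in~\eqref{eq:balance} therefore tends to
  $\langle p,u\cdot\nabla\phi\rangle$, and~\eqref{eq:lei} follows.
\end{proof}

As in~\cite{BS}, the usual integrability of the limit pressure can be added
afterwards. This step is not part of Theorem~\ref{thm:main}, and it is the only
one that uses the $L^q$ theory of the nonstationary Stokes problem.

\begin{corollary}
  \label{cor:suitable}
  If $u_0\in V$ in Theorem~\ref{thm:main}, then $p\in L^{5/3}(Q)$ and $(u,p)$
  is a suitable weak solution.
\end{corollary}
\begin{proof}
  By~\cite{SvW,GiS}, every Leray--Hopf solution with datum in $V$ admits a
  pressure $q\in L^{5/3}(0,T;W^{1,15/14})\subset L^{5/3}(Q)$ of zero mean. The
  distribution $p-q$ has zero gradient and zero mean, so $p=q$. The function
  $u\cdot\nabla\phi$ has compact support in $Q$ and belongs to both
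  $L^{5/2}(Q)$ and $H^r(0,T;H^{-3/10})$. Its space-time mollifications converge
  in both spaces. Hence
  $\langle p,u\cdot\nabla\phi\rangle=\int_Qp\,u\cdot\nabla\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:navier}]
  By Lemma~\ref{lem:navier}, along a subsequence 1) and 2) hold and
  $\pa\rightharpoonup p$ in $L^{5/3}(Q)$. We pass to the limit in the weak
  formulation with $v=e_k$, and reach all $v\in V_N$ by density. The initial
  condition, weak continuity, and the energy inequality follow as before.
  Identity~\eqref{eq:balance} and the bound on $R_\alpha$ are also unchanged.
  Finally, $\ua\to u$ in $L^3(Q)\subset L^{5/2}(Q)$, so the pressure term
  converges to $\int_Qp\,u\cdot\nabla\phi$.
\end{proof}

\end{document}
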